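\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill$\diamond$\medskip}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\title{Equitable orientations of uniform hypergraphs\\ with codegrees of order $r\log r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confirming a conjecture of Caro, West, and Yuster, Cohen and Lochet proved that an $r$-uniform hypergraph in which every $p$-set lies in at most $k$ edges has a $p$-equitable orientation, provided that $r$ is large in terms of $p$ and $k$. We determine up to a constant factor how large $k$ can be. For every fixed $p\ge2$, the conclusion holds for $k\le c_p\,r\log r$ and fails for $k\ge 2r\log r$.
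\end{abstract}

\section{Introduction}

Every graph has an orientation in which the indegree and outdegree of each vertex differ by at most one. In~\cite{CWY}, Caro, West, and Yuster asked how much of this survives in hypergraphs.

\begin{definition}
An {\em orientation} of an $r$-uniform hypergraph $\cH$ gives each edge $S$ a bijection $\sigma_S:S\to[r]$. For a $p$-set $U$ of vertices and a $p$-set $P\subseteq[r]$ of {\em positions}, let $d_P(U)$ count the edges $S\supseteq U$ with $\sigma_S(U)=P$. The orientation is {\em $p$-equitable} if $|d_P(U)-d_{P'}(U)|\le1$ for all $U,P,P'$.
\end{definition}

They showed that such orientations always exist for $p=1$ and $p=r-1$, but not in general. Let $\Delta_p(\cH)$ be the largest number of edges containing a common $p$-set. They conjectured that $\Delta_p(\cH)\le k$ is a sufficient condition once $r\ge r_0(p,k)$, and Cohen and Lochet~\cite{CL} proved this by entropy compression. The final count in~\cite{CL} requires $r>e^{2k}$, so it reaches only $k=O(\log r)$. We know of no later improvement. We prove that the right order is $r\log r$, where logarithms are natural.

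\begin{theorem}\label{main}
For every $p\ge2$ there is $c>0$ such that the following hold for all large $r$.
\begin{enumerate}
\item[(i)] Every $r$-uniform hypergraph with $\Delta_p(\cH)\le c\,r\log r$ has a $p$-equitable orientation.
\item[(ii)] Some $r$-uniform hypergraph with $\Delta_p(\cH)\le 2r\log r$ has none.
\end{enumerate}
\end{theorem}

The least possible $r_0(p,k)$ is therefore $\Theta_p(k/\log k)$. We do not determine the leading constant, and our $c$ is small and depends on $p$. Since $\Delta_p(\cH)<\binom rp$ in this range, an orientation is $p$-equitable exactly when all the $d_P(U)$ are at most $1$.

Part (i) asks for perfect matchings between vertices and positions that avoid certain conflicts. The closest general results are those of Delcourt and Postle~\cite{DP} and of Glock, Joos, Kim, K\"uhn, and Lichev~\cite{GJKKL}. The first gains a logarithm as we do, but it needs spare positions. It also needs conflicts of small codegree, which fails when edges share a constant fraction of their vertices. For $p=2$ there is a further obstacle. If $k\gg r$ edges nearly coincide, then by convexity two of their orders agree on at least $1-o(1)$ vertices on average, while no two may agree twice.

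We use R\"odl's semi-random method~\cite{Rodl}, with capped weights in the manner of Johansson~\cite{Joh} (see~\cite{MR}) and with test functions as in~\cite{GJKKL}. To cope with large codegrees, we encourage two edges to agree for as long as this is safe, so that their interaction has mean zero. For $p=2$, a schedule given by lines over a finite field makes different pairs of edges spend their one agreement at different times. This idea was suggested by spatial coupling in coding theory~\cite{KRU}. Section~\ref{sec:algo} derives (i) from three lemmas, which are proved in Sections~\ref{sec:match} and~\ref{sec:part}. Section~\ref{sec:obs} proves (ii) by the counting method of Kleitman and Winston~\cite{KW}.

\section{Algorithm}\label{sec:algo}

The letter $C$ and the notation $O(\cdot)$ stand for constants that depend only on $p$ and may change from line to line. Choose constants $1\gg\gamma_1\gg\gamma_2\gg\gamma_3\gg c>0$ and a prime $T\in[r^{\gamma_2},2r^{\gamma_2}]$. Put
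\begin{gather*}
k=\lfloor cr\log r\rfloor,\quad b=k/r,\quad K=\lceil r^{\gamma_3}\rceil,\quad R=T(T-1),\quad B=R\lceil r^{\gamma_1}\rceil,\quad n=\lfloor r/B\rfloor,\\
s=(\log r)^{-2},\quad L=4/s,\quad \delta=K^{-1/4},\quad \varepsilon=T^{-1/2},\quad \theta=K^3/n .
\end{gather*}
For each of the finitely many constants $C$ below, we may assume that
\[ e^{Cb}\log^Cr\le K,\qquad K^C\le T,\qquad T^C\le B,\qquad B^C\le r. \]

Let $\Delta_p(\cH)\le k$. Two edges are {\em neighbours} if they share at least $p$ vertices, so an edge has at most $kr^p$ neighbours. A family of events or functions is {\em local} if each member is attached to an edge and involves only edges within distance $C$ of it, and at most $r^C$ members are attached to each edge. An event is {\em likely} if it fails with probability $r^{-\omega(1)}$. When the edges make independent random choices, the Lov\'asz Local Lemma gives an outcome in which all the events of a local family of likely events hold. We use this at every random stage, and say that we {\em require} these events.

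\subsection*{Links and patterns}

Split $[r]$ into $B$ {\em blocks} $P_j$ of size $n$ or $n+1$, and group them into {\em rounds} $0,\dots,R-1$ of $B/R$ blocks each. Every edge $S$ will be partitioned into sets $V_j(S)$ with $|V_j(S)|=|P_j|$. A {\em row} of block $j$ is a pair $a=(S,v)$ with $v\in V_j(S)$, and a {\em cell} is a pair $(a,i)$ with $i\in P_j$. The cells with given $S$ and $j$ form a square array, called a {\em piece}. Its rows and columns are its {\em lines}. We orient $\cH$ by choosing a perfect matching in every piece.

Each edge will also have a {\em phase} $\omega_S\in\{0,\dots,T-1\}$. A round consists of $T$ {\em steps}, and the pieces of $S$ in round $\rho$ are matched at step
\[\tau_\rho(S)=T-((\rho+\omega_S)\bmod T).\]

A {\em link} is a pair of rows $(S,v),(S',v')$ of the same block, where $S$ and $S'$ are neighbours. It is a {\em loop} if $v=v'$, and it is {\em joined} if its two rows receive the same position. Put $x(S,S')=|S\cap S'|/r$. The pair $S,S'$ and its links are {\em tight} if $x\ge0.9$ (when $p=2$) or $x\ge0.01$ (when $p\ge3$). By counting $p$-sets, each edge is in $O(k)$ tight pairs.

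\begin{definition}
Let $u\mapsto u^*$ be a permutation of a set $U\subseteq S\cap S'$ such that all the pairs $\{(S,u),(S',u^*)\}$ are links. These links form a {\em cycle} if the permutation is cyclic. They form a {\em pattern} in the following cases:
\begin{itemize}
\item the pair $S,S'$ is not tight and $|U|=p$;
\item the pair is tight and the links form a cycle of length between $2$ and $p$;
\item the pair is tight and the links are two loops, which for $p\ge3$ must lie in the same half (first or second) of the rounds.
\end{itemize}
A pattern is {\em rare} if $\omega_S=\omega_{S'}$ or if two of its links lie in the same round. Otherwise it is {\em ordinary}, and it has a well-defined {\em last} link.
\end{definition}

If $\sigma_S(U)=\sigma_{S'}(U)$ for a $p$-set $U$, then the permutation $\sigma_{S'}^{-1}\sigma_S$ of $U$ contains a pattern all of whose links are joined. It suffices to prevent this.

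The first lemma fixes the partitions and phases. It also sets aside some {\em banned} loops, which will never be joined. The other loops are {\em free}.

\begin{lemma}\label{lem:part}
One can choose the sets $V_j(S)$, the phases, the banned loops, and a partition of $\cH$ into {\em clusters} of pairwise tight edges (singletons if $p\ge3$), so that the following hold for every row $a$.
\begin{enumerate}
\item[(P1)] Among the patterns with $\ell$ links, one of which is at $a$, there are $O(bn^\ell/T)$ whose other edge has a given phase, $O(bn^\ell/T)$ that are rare, and $O(Tbn^\ell/B)$ with another link in a given block.
\item[(P2)] There are $O(bn/T)$ tight or banned loops from $a$ to each phase. If $p=2$, the sum of $(1-x)^{-1/2}$ over the tight loops from $a$ to other clusters is $O(bn)$.
\item[(P3)] Neighbours in different clusters satisfy $|V_j(S)\cap V_{j'}(S')|\le(x+\delta)n/B$ for all $j,j'$.
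\item[(P4)] The free loops between two edges $S,S'$ of one cluster lie in a set of at most $T$ rounds, called {\em meetings}. There are at most $2Tn/B$ of them per block and $(1+\delta)n/T$ per meeting. A meeting $\rho$ is preceded by at most $T-\min(\tau_\rho(S),\tau_\rho(S'))$ meetings.
\item[(P5)] If $a$ is an end of a free tight loop, it has $O(bn/T^2)$ banned loops to each phase. For $a'\ne a$, each phase has $O(bn/T^2)$ rows with banned loops to both $a$ and $a'$, unless $a'$ is exceptional for $a$. Each phase has $O(bn/T^2)$ exceptional rows $a'$, and for these $\{a,a'\}$ is a banned loop.
\end{enumerate}
\end{lemma}

\subsection*{Polynomials}

Each step begins by declaring some of its cells to be {\em candidates}, independently and with probability at most $\theta/2$ each. The matchings are then chosen among the candidates.

By a {\em polynomial} we mean a multilinear polynomial $f$ in the cells, with nonnegative coefficients and degree at most $4p$. Let $\bar f$ be its value when all variables equal $\theta$. Let $\|f\|$ be the maximum of $\overline{\partial_Af}$ over nonempty sets $A$ of cells, where $\partial_A$ is the derivative with respect to the cells of $A$. The {\em current value} of $f$ is obtained by substituting $1$ for the candidates, $0$ for the other cells already examined, and $\theta$ for the rest.

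\begin{lemma}\label{lem:poly}
If $f$ involves only the cells of one step, it is likely that its value after that step is at most $\bar f+K\|f\|$. For a local family of polynomials in cells not yet examined, we can require likely events at each step so that the current value of each $f$ stays at most $\bar f+T^C\|f\|$, and that of each $\partial_Af$ with $A\neq\emptyset$ stays at most $T^C\|f\|$.
\end{lemma}

We then say that $f$ is {\em controlled}. A {\em realisation} of a set of links assigns them distinct positions in their blocks. We view it as a set of cells, two for each link, or as the corresponding monomial. For a family $\cP$ of sets of $m$ links, counted with multiplicity, let $f_\cP$ be the sum of all their realisations. Then $\bar f_\cP\le K^C|\cP|n^{-m}$. The following polynomials are controlled from the start.
\begin{itemize}
\item Let $\cA(a)$ consist of the ordinary patterns whose last link is at the row $a$, with this link removed. For a non-tight pair with different phases, let $\cC(S,S')$ consist of its cycles of length between $2$ and $p-1$ with links in distinct rounds, again with the last link removed. We control $f_\cP$ for these families, and for the subfamilies obtained by prescribing the size, the phase of the other edge, or the block or round of a link.
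\item For a line $\cL$, let $f_\cL$ be the sum of the realisations of rare patterns that meet $\cL$, each with its unique cell in $\cL$ removed.
\item Let $a=(S,v)$ and $a'=(S',v')$ be rows of one block with $S\ne S'$. Let $f_{a,a'}$ be the sum of two kinds of monomials. The first are the realisations in $\cA(a)$ whose removed link is a non-loop leading to a row with vertex $v'$. The second are the unions $Q\cup Q'$ of realisations in $\cA(a)$ and $\cA(a')$ whose removed links are non-loops leading to a common row.
\end{itemize}

\begin{claim}\label{cl:norm}
All these polynomials have $\|f\|\le B^C$. Moreover $\bar f_{a,a'}\le B^C$ and $\bar f_\cL\le K^Cn/T$.
\end{claim}
\begin{proofclaim}
Given $S$, a realisation is determined up to $O(1)$ choices by the other edge, the vertices and the positions. Given the vertices, there are $O(k)$ choices for the other edge. As $k\le r\log r$ and $r\theta\le B^2$, it suffices to check that the number of these items left free by $A$ is at most the number of cells outside $A$.

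Consider patterns with $\ell$ links, and let $A$ have $m$ cells in $S$ and $m'$ in the other edge. For $\cA(a)$ there are $2\ell-2$ cells. At most $\ell-1-m$ vertices and $\ell-1-\max(m,m')$ positions are free. This suffices whenever the other edge is fixed, in particular if $m'\ge1$. If $m'=0$ then $m\ge1$, and the fixed position pays for the free edge. For $f_\cL$ the count is the same, with one more cell and one more free vertex or position. For $\cC(S,S')$, the $2\ell-2$ cells are the edges of a path on $2\ell-1$ vertices and positions, and $A$ fixes at least $|A|+1$ of these.

For a union $Q\cup Q'$, we may assume by symmetry that $Q$ meets $A$. The sum over $Q$ is at most $B^C$. Given $Q$, the other edge of $Q'$ is fixed, so the sum of $\theta^{|Q'\setminus(A\cup Q)|}$ over $Q'$ is also at most $B^C$.

Now let $A=\emptyset$. The sum over $Q$ is at most $rB^C$. But $Q$ has no cell in $S'$ and fixes a second vertex of $Q'$, so the sum over $Q'$ is at most $B^C/r$. Monomials of the first kind also have two fixed vertices. Thus $\bar f_{a,a'}\le B^C$. The bound on $\bar f_\cL$ follows from (P1).
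\end{proofclaim}

\subsection*{One round}

Suppose that each link $e$ of a round whose ends have different phases is given numbers $g_e\in\{0\}\cup[1,L]$ and $\chi_e\in\{0,1\}$. For all other pairs of rows put $g=1$ and $\chi=0$. Our aim is to join $e$ with frequency at most about $g_e(1-s\chi_e)/n$. Write
\begin{gather*}
h=g-1,\qquad h'=g(1-s\chi)-1,\qquad \alpha=|h|+\chi,\qquad \varphi(g)=g^{3/2}-1-\tfrac32(g-1)\ge0,\\
\kappa_t(a,a')=\frac Tn\sum_{z\text{ in step }t}h_{za}h_{za'} .
\end{gather*}
Define $\kappa'_t$ in the same way from $h'$, and let $\kappa^+=\max(0,\kappa'_1,\dots,\kappa'_T)$. A {\em test} is a real function $F$ on the links of the round between different phases. Its {\em mass} is $\mu(F)=\sum_e|F(e)|/n$. It comes with a number $M$ that bounds the mass of its restriction to any one block.

\begin{lemma}\label{lem:round}
Assume the following for every row $a$ of the round and every step $t$.
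\begin{enumerate}
\item[(R1)] Each piece has at most one row $z$ with $\alpha_{za}\ne0$, and $\sum_{z\text{ in step }t}\alpha_{za}\le Kn/T$.
\item[(R2)] The sum of $\varphi(g_{za})+\chi_{za}$ over the rows $z$ of the steps before that of $a$ is $O(bn)$.
\item[(R3)] All but at most $\varepsilon n/T$ rows $a'$ of step $t$ satisfy $\max_{t'}|\kappa_{t'}(a,a')|\le\varepsilon$.
\end{enumerate}
Let a local family of tests be given. Then, keeping the polynomials controlled, we can match all pieces of the round without joining a link with $g_e=0$ and without completing a rare pattern. Moreover, for the links between different phases there are reals $0\le\pi_e\le K^C/n$ and integers $\xi_e$ with
\[\one[e\text{ is joined}]\le\xi_e\le\#\{i:\text{both cells of $e$ at position $i$ are candidates}\},\]
such that every test satisfies the following, where $\mathrm{Err}=K^C\mu(F)/T+T^CM$.
\begin{enumerate}
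\item[(a)] If $F\ge0$, then $\sum F(e)\pi_e\le\frac1n\sum F(e)\Lambda_e+\mathrm{Err}$, where $\Lambda_e=(1+3\delta)(1+h'_e)\exp(3\kappa^+(e))$.
\item[(b)] If $|F|\le M$, then $\left|\sum F(e)(\xi_e-\pi_e)\right|\le\mathrm{Err}$.
\end{enumerate}
\end{lemma}

For a set $N$ of links, $\xi(N)$ and $\pi(N)$ denote the corresponding sums.

\subsection*{The rounds in sequence}

Until the end of this section, all links have ends of different phases. The algorithm applies Lemma~\ref{lem:round} to rounds $0,\dots,R-1$ in turn. It takes $\chi_e=1$ exactly for the free tight loops, and defines $g$ as follows.
\begin{itemize}
\item A banned loop has $g_e=0$.
\item A non-loop has $g_e=0$ if it is the last link of an ordinary pattern whose other links are joined. Otherwise it has $g_e=1$.
\item A free loop $e$ starts with $g_e=1$, and is updated after each round $\rho$ that precedes its own. Let $N_e$ be the set of unbanned links $e'$ of round $\rho$ such that $e$, $e'$ and some (possibly no) links joined before round $\rho$ form an ordinary pattern. Then
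\begin{equation}\label{eq:update}
g_e\gets 0\ \text{ if }\xi(N_e)\ge1,\qquad g_e\gets g_e(1+\pi(N_e))\ \text{ otherwise.}
\end{equation}
\end{itemize}
If all links of an ordinary pattern but the last are joined, then the last has $g_e=0$. So Theorem~\ref{main}(i) follows once we show that the lemma applies in every round.

A link of round $\rho$ between $S$ and $S'$ is {\em closing} if it is a free loop, or if it is the removed link of a member of $\cC(S,S')$ whose links are all joined. Every link of $N_e$ is closing. Let $n\nu_\rho$ be the number of closing links of the pair in round $\rho$. For a free loop $e$ of the pair, put
\[G^\rho_e=\Big(1-\sum_{\rho'<\rho}(\lambda\nu_{\rho'}+T^{-3})\Big)^{-1},\]
where $\lambda=1-s/3$ for tight pairs and $\lambda=1.02$ otherwise. For tight pairs with $p\ge3$, the sum is restricted to the half of the rounds that contains $e$. Let $\hat h$ equal $h$ on free loops and $0$ elsewhere. We maintain three invariants at the start of each round $\rho$.
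\begin{enumerate}
\item[(I1)] Every free loop of round $\rho$ or later has $g_e\le G_e^\rho$.
\item[(I2)] Let $\cP$ be either the part of $\cA(a)$ that comes from patterns without tight loops whose other edge has a given phase, or the part of $\cC(S,S')$ with removed link in a given round. Let $\Phi^\rho=\sum_{Q\in\cP}\prod_{e\in Q}\xi_e$, where $\xi_e$ is read as $25/n$ for links of round $\rho$ or later. Then $\Phi^\rho\le\Phi^0+\rho nT^{-12}$.
\item[(I3)] For distinct rows $a,a'$ with the same vertex and block, in round $\rho$ or later, the sums $\sum_zf(z)\hat h_{za}$ and $\sum_zf(z)\hat h_{za}\hat h_{za'}$ over any one phase are $O(K^Cn/T^2)$. The first bound is required for every row $a$ of these rounds.
\end{enumerate}
In (I3), $f$ ranges over the boundedly many functions used for $a,a'$ in Claim~\ref{cl:hyp}. They satisfy $|f|\le L$ and are determined by the choices of Lemma~\ref{lem:part}. The invariants hold for $\rho=0$. Assume that they hold up to $\rho$.

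\begin{claim}\label{cl:G}
The closing links of a pair in round $\rho$ are disjoint, each block has at most $T^2n/B$ of them, and $\nu_\rho=O(1/T)$. Both $G_e^\rho$ and $G_e^{\rho+1}$ lie in $[1,L]$, and they are at most $20$ unless $p=2$ and $e$ is tight. In that case, if $e$ is in round $\rho$, then $G^\rho_e\le1/(1-x)$ between clusters and $G_e^\rho\le2T/\min(\tau_\rho(S),\tau_\rho(S'))$ within a cluster.
\end{claim}
\begin{proofclaim}
At most one link at a row $(S,v)$ completes a cycle whose other links are joined. Indeed, start from $v$ and apply $\sigma_S^{-1}\sigma_{S'}$ repeatedly. The other end of the link must be the first vertex reached that has no position in $S'$ yet. This proves disjointness.

By (P3), a non-tight pair has at most $(x+\delta)^\ell n^\ell/R$ cycles of length $\ell$ with last link in round $\rho$, and $O(n^\ell/B)$ with a link in a given block. The bound per block now follows from (P3), (P4) and the controlled polynomials. For non-tight pairs with $p\ge3$, (I2) gives
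\[\nu_\rho\le\sum_{\ell\ge1}25^{\ell-1}(0.01+\delta)^\ell/R+T^{-10}\le1/(4R).\]
In all other cases only loops are closing. Then $\nu_\rho\le(x+\delta)/R$ between clusters, and (P4) applies within a cluster. The bounds on $G$ follow by summing, since $RT^{-3}\le1/T$ and $(1-s/3)(1+\delta)+1/T\le1-s/4$.
\end{proofclaim}

\begin{claim}\label{cl:hyp}
Conditions (R1)--(R3) hold in round $\rho$. Moreover $\Lambda_e\le1.01g_e$ for every link, and $\Lambda_e\le(1-s/2)g_e$ for every free tight loop.
\end{claim}
\begin{proofclaim}
A link with $\alpha\ne0$ is a loop or completes a cycle of joined links. The uniqueness just proved gives the first part of (R1).

By (I2), (P1) and (P2), a row $a$ has $O(bn/T)$ links with $g=0$ to each phase. We have $|h|=h+2\cdot\one[g=0]$. So (I3), with $f$ the indicator of the non-tight loops, shows that $\sum|h|=O(bn/T)$ over the links from $a$ to one phase other than the free tight loops. Together with (P2), this gives (R1).

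These links have $g\le20$, hence $\varphi(g)=O(|h|)$, and they contribute $O(bn)$ to (R2). So do the free tight loops if $p\ge3$. If $p=2$, then $G=G_e^\rho$ is determined by Lemma~\ref{lem:part}, and $\varphi(g)\le g\sqrt G+1$. Apply (I3) with $f=\sqrt G$ on the free tight loops. By (P2) and Claim~\ref{cl:G}, those leading to earlier steps contribute at most
\[O(bn)+\sum\sqrt G\le O(bn)+\sum_{\tau=1}^TO(bn/T)\sqrt{2T/\tau}=O(bn).\]
This proves (R2).

Let $a\ne a'$ be rows of one block. If they are in the same piece, then $\kappa_t=\kappa'_t=0$ by (R1). Otherwise, $f_{a,a'}$ and $f_{a',a}$ show that at most $B^C$ rows $z$ contribute to $\kappa_t$ or $\kappa_t'$ through a non-loop. On loops we have
\[h=\hat h-\one[\text{banned}],\qquad h'=(1-s\chi)\hat h-s\chi-\one[\text{banned}].\]
Expand the products. By (I3), the terms that contain some $\hat h$ contribute $O(K^C/T)$. By (P5), the product of the two indicators contributes $O(b/T)$ unless $a'$ is exceptional. This proves (R3). If $e=\{a,a'\}$ is an unbanned link, the remaining terms of $\kappa'_t$ are $O(sb)=o(1)$ by (P2). If $e$ is a free tight loop, they are $O(s^2b+b/T)=o(s)$ by (P2) and (P5). The bounds on $\Lambda_e$ follow.
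\end{proofclaim}

\begin{claim}
The tests can be chosen so that the invariants hold for $\rho+1$.
\end{claim}
\begin{proofclaim}
For (I1), apply (a) to the indicator of $N_e$, with $M=T^2/B$. The links of $N_e$ have $g\le G:=G_e^\rho$, so $\pi(N_e)\le Gy$ with $y=\lambda\nu_\rho+T^{-3}$. Then $G(1+Gy)\le(1/G-y)^{-1}=G_e^{\rho+1}$. (In a round omitted from the definition of $G_e$, the set $N_e$ is empty.)

For (I2), write $\Phi^{\rho+1}-\Phi^\rho=\sum F(e)(\xi_e-25/n)$, where $F\ge0$ is known before the round. The value $F(e)$ is at most the current value of a derivative of a controlled polynomial, so it is at most $B^C$. The mass of $F$ in a block is at most the current value of the polynomial of the subfamily with a link in that block. By (P1) and (P3), this is at most $M_0:=T^2n/B$. As $\Lambda_e\le21$ on the support of $F$, parts (a) and (b) give $\sum F(e)\xi_e\le25\mu(F)+T^CM_0$. Finally, $T^CM_0\le nT^{-12}$.

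For (I3), put $N_z=N_{za}\cup N_{za'}$, omitting any set that is undefined. The controlled polynomials of $\cA(a)$ and $\cA(a')$ show that $\bigcup_zN_z$ has at most $2nM_0$ links in each block. They also show that the numbers $m_\rho=\sum_z|N_z|/n$, for the given phase, sum over all rounds to at most $K^Cn/T$. By \eqref{eq:update}, each of the two sums changes by
\[\sum_eF(e)(\pi_e-\xi_e)+O(L^3)\sum_z\Big(\pi(N_z)^2+\pi(N_z)\xi(N_z)+\xi(N_z)(\xi(N_z)-1)\Big),\]
where $F$ is known before the round, is supported on $\bigcup_zN_z$, and satisfies $|F|\le L^3$. It suffices to bound this change by $K^Cm_\rho/T+T^CM_0$.

Part (b) does this for the first sum. It also handles the terms containing $\pi(N_z)$, since $\pi(N_z)\le K^C|N_z|/n\le K^C/T$. For the last term we control one more polynomial $f$. It has one monomial for each $z$ and each ordered pair of distinct realisations of links of $N_z$, namely their union. Each $N_{za}$ consists of $O(n/T)$ disjoint links, so $\bar f\le K^Cm_\rho/T$. If $A$ contains a cell outside the edges of $a$ and $a'$, then it determines $z$, and $\overline{\partial_Af}\le K^C$. Otherwise, a cell of $A$ lies in at most $2nM_0$ of these realisations. The other cell of such a realisation contributes $\theta$, and the second realisation contributes at most $K^C$ in total. Thus $\|f\|\le K^CM_0$, and Lemma~\ref{lem:poly} gives the bound.
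\end{proofclaim}

All the tests and polynomials above form local families. This proves Theorem~\ref{main}(i), assuming the three lemmas.

\section{Matchings}\label{sec:match}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Each cell $y$ carries two numbers $w_y$ and $\psi_y$, initially $1$, and we put $u_y=w_y\psi_y$. The cell is {\em frozen} as soon as $w_y>K$ or $\psi_y>2$, and its numbers then stop changing. Put
\[q_y=3w_y/n,\qquad q'_y=(1+\delta)u_y\one[y\text{ is not frozen}]/n\le q_y.\]
Step $t$ has three parts.
\begin{enumerate}
\item Independently, each cell $y$ of the step becomes a {\em red} candidate with probability $Kq'_y$, and a non-red candidate with probability $K(q_y-q'_y)$. A red candidate is {\em usable} unless it lies in a realisation of a rare pattern that consists of candidates.
\item In each piece, split all the candidates into $K$ classes, each containing a perfect matching of usable cells. Choose a class uniformly, independently for each piece, and use its matching. The cells of the chosen class are {\em hit}, and the red ones among them are {\em marked}.
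\item Update each unfrozen cell $y=(a,i)$ of a later step. Let $Z$ be the set of rows $z$ of step $t$ such that $(z,i)$ is hit. If $g_{za}=0$ for some $z\in Z$, set $w_y=0$. Otherwise multiply $w_y$ by
\[\min\Big(3L,\ 1+\sum_{z\in Z}h_{za}-\sum_{z\text{ in step }t}q_{z,i}h_{za}\Big).\]
In both cases multiply $\psi_y$ by $\big(1+s\sum_{z\text{ in step }t}q_{z,i}g_{za}\chi_{za}\big)\prod_{z\in Z}(1-s\chi_{za})$.
\end{enumerate}
By (R1) and induction, $\sum_zq_{z,i}\alpha_{za}\le K^C/T$ in each step, $0\le w\le3LK$ and $\psi\le3$. In particular $Kq_y\le\theta/2$. We require that no line has more than $K^3$ candidates. Claim~\ref{cl:factor} shows that the classes exist at a step, using only the analysis of the earlier steps.

We first record a linear estimate. Let $c_y$ be real coefficients on the cells of the step, known before it. Suppose that $|c_y|\le\eta$, that $\sum|c_y|\le\eta n$ over each piece, and that $\sum|c_y|\le Wn$ in total. Then we can require
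\begin{equation}\label{eq:lin}
\sum_yc_y(\one[y\text{ is hit}]-q_y)=O\big(K^C(W/T^2+T^2\eta)\big),
\end{equation}
and likewise for marked cells with $q'$ in place of $q$. To see this, note that each candidate is hit with probability exactly $1/K$. After part 1, the conditional mean of the sum is likely to be $O(K^C(\sqrt{\eta W}+\eta))$ by Bernstein's inequality. By Lemma~\ref{lem:poly}, the sum of $|c_y|$ over the candidates is likely to be at most $K^C\eta$ in each piece and at most $K^C(W+\eta)$ in total. Hoeffding's inequality then gives the same error in part 2.

A {\em term} is one of the quantities in the table below, where $y=(a,i)$ and $y'=(a',i)$ belong to steps after $t$. The {\em influence} on it of a cell $(z,i)$ of step $t$ is $\beta_z=\alpha_{za}+\alpha_{za'}$, with $a'=a$ for terms in one cell. Cells at other positions have no influence. The table defines the {\em drift} of each term. Sums run over step $t$, and $h$, $h'$, $\varphi$ are read as $0$ for a frozen cell.
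\[\begin{array}{c|c|c|c|c}
\text{term}&w_y,\ u_y&w_y^{3/2}&w_yw_{y'}&u_yu_{y'}\\\hline
\text{drift}&0&w_y^{3/2}\sum q_{z,i}\varphi(g_{za})&w_yw_{y'}\sum q_{z,i}h_{za}h_{za'}&u_yu_{y'}\sum q_{z,i}h'_{za}h'_{za'}
\end{array}\]

\begin{claim}\label{cl:stat}
Let $\sum\lambda_j\Theta_j$ be a linear combination of terms with $\sum|\lambda_j|\le W$. Suppose that the influences of any one cell, weighted by the $|\lambda_j|$, sum to at most $\eta$. We can require that it changes in step $t$ by its drift plus $O(K^C(W/T^2+T^2\eta))$.
\end{claim}
\begin{proofclaim}
Let $\Theta(Z)$ be the new value of a term. It is at most $K^C$, and adding $z$ to $Z$ changes it by at most $K^C\beta_z$. We claim that
\[\Theta(Z)=\Theta(\emptyset)+\sum_{z\in Z}\big(\Theta(\{z\})-\Theta(\emptyset)\big)+O\Big(K^C\sum_{z\ne z'\in Z}\beta_z\beta_{z'}\Big).\]
If $\sum_Z\beta_z<1$, then no row of $Z$ has $g=0$ or $\chi=1$, and the cap $3L$ is not reached. The formula then follows from Taylor's theorem. Otherwise, let $z_0\in Z$ maximise $\beta$. The error is $O(K^C\sum_{z\ne z_0}\beta_z)$, and $\sum_{z\ne z'}\beta_z\beta_{z'}\ge(\sum_z\beta_z)(\sum_{z\ne z_0}\beta_z)$, so the formula holds again.

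The sum of the errors over $j$ is bounded by a polynomial with $\bar f\le K^CW/T^2$ and $\|f\|\le K^C\eta$. We apply Lemma~\ref{lem:poly} to it, and \eqref{eq:lin} to the linear part, with $K^C(\eta+W/n)$ in place of $\eta$. Finally, expanding the update rule shows that $\Theta(\emptyset)+\sum_zq_{z,i}(\Theta(\{z\})-\Theta(\emptyset))$ is the old value plus the drift plus $O(K^C/T^2)$.
\end{proofclaim}

\begin{claim}\label{cl:lines}
We can require the following. When the step of a line $\cL$ starts, $\sum_{y\in\cL}u_y=(1+O(K^C/T))n$, and the frozen cells contribute $o(\delta n)$ to this sum. For distinct rows $a,a'$ of one block, when the earlier of their steps starts,
\begin{equation}\label{eq:pair}
\frac1n\sum_iu_{a,i}u_{a',i}\le(1+K^C\sqrt\varepsilon)\exp(3\kappa^+(a,a')).
\end{equation}
\end{claim}
\begin{proofclaim}
Each use of Claim~\ref{cl:stat} below has $W\le K^C$ and $\eta\le K^C/n$ by (R1), so the error accumulated over the round is $O(K^C/T)$. The first assertion follows, as $\frac1n\sum_\cL u_y$ has no drift.

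Let $t'$ be a step before that of $\cL$. Let $f_a(z)$ be $\varphi(g_{za})$, or $g_{za}\chi_{za}$, or $h'_{za}h'_{za'}$ for a fixed $a'$. In each case $|f_a(z)|\le K\alpha_{za}$. Put
\[D_{t'}(a,i)=\frac Tn\sum_{x\text{ in step }t'}f_a(x)(w_{x,i}-1),\]
where $x$ now denotes a row. We follow $\frac1n\sum_{y\in\cL}D_{t'}(y)^2$, which starts at $0$. The bound on $\eta$ holds also when $\cL$ is a column, because each $x$ has $f_a(x)\ne0$ for at most one row $a$ of the piece. Let $\lambda_x=\frac Tnf_a(x)w_{x,i}$ if $(x,i)$ is unfrozen, and $\lambda_x=0$ otherwise. Then $\sum|\lambda_x|\le K^C$ and $|\lambda_x|\le K^CT/n$. By (R3), the drift of $D_{t'}(a,i)^2$ in a step $t<t'$ is
\[\sum_zq_{z,i}\Big(\sum_x\lambda_xh_{zx}\Big)^2\le\frac{K^C}T\sum_{x,x'}|\lambda_x\lambda_{x'}\kappa_t(x,x')|\le\frac{K^C\varepsilon}T.\]
Hence, when step $t'$ starts, the Cauchy--Schwarz inequality and the definition of $q$ give
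\begin{equation}\label{eq:dev}
\frac1n\sum_{y\in\cL}|D_{t'}(y)|\le K^C\sqrt\varepsilon,\qquad
\sum_{z\text{ in step }t'}q_{z,i}f_a(z)=\frac3n\sum_{z\text{ in step }t'}f_a(z)+\frac3TD_{t'}(a,i).
\end{equation}

Take $f_a(z)=h'_{za}h'_{za'}$. By \eqref{eq:dev}, each step multiplies the left side of \eqref{eq:pair} by at most $1+3\kappa^+/T$ and adds at most $K^C\sqrt\varepsilon/T$. This proves \eqref{eq:pair}.

Take $f_a(z)=\varphi(g_{za})$. By \eqref{eq:dev}, the quantity
\[\frac1n\sum_{(a,i)\in\cL}w_{a,i}^{3/2}\exp\Big(-\frac3n\sum_{z\text{ in completed steps}}\varphi(g_{za})\Big)\]
grows by at most $K^C\sqrt\varepsilon/T$ per step. So (R2) gives $\sum_\cL w_y^{3/2}\le2e^{Cb}n$. The cells with $w_y>K$ therefore contribute at most $6e^{Cb}K^{-1/2}n=o(\delta n)$ to $\sum_\cL u_y$.

Take $f_a(z)=g_{za}\chi_{za}$. Since $g\chi=O(\varphi(g)+\chi)$, we get $\log\psi_y\le O(sb)+\frac{3s}T\sum_{t'}|D_{t'}(y)|$. As $sb=o(1)$, at most $K^C\sqrt\varepsilon\,n$ cells of $\cL$ have $\psi_y>2$. They also contribute $o(\delta n)$.
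\end{proofclaim}

\begin{claim}\label{cl:factor}
It is likely that the usable cells of a piece contain $K$ disjoint perfect matchings.
\end{claim}
\begin{proofclaim}
Reveal the candidates outside a line $\cL$ first. They determine which cells of $\cL$ would be unusable. The number of these is at most the current value of $f_\cL$, which by Claim~\ref{cl:norm} is likely to be at most $n/K^3$. So it is likely that at most $\log^2r$ of them become candidates. By Claim~\ref{cl:lines} and Chernoff's bound, it is then likely that every line has $(1+\delta+o(\delta))K$ usable cells.

Let $n'$ be the order of the piece. Distinct rows of the piece have $\kappa^+=0$ by (R1). Thus Claim~\ref{cl:lines} gives $\sum_i(\sum_{a\in A}(u_{a,i}-1))^2\le K^C\sqrt\varepsilon\,n^3$ for every set $A$ of rows. By Cauchy--Schwarz, for sets $A,A'$ on opposite sides of the piece,
\[\sum_{A\times A'}u_y\le\min\big(9LK|A||A'|,\ |A||A'|+K^C\varepsilon^{1/4}n^2\big).\]
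Suppose that $|A|/2\le|A'|<|A|\le2n'/3$. Use the first bound if $|A|\le n/(18LK)$ and the second otherwise. In both cases the expected number of red cells in $A\times A'$ is at most $0.7K|A'|$. Let $e(A,A')$ count the usable cells there. By Chernoff's bound and a union bound over $n^{O(|A'|)}$ pairs of each size, it is likely that $e(A,A')\le K|A'|$ for all such pairs.

By the max-flow min-cut theorem, a $K$-regular spanning subgraph exists if $e(A,A'')\ge K(|A|+|A''|-n')$ for all $A,A''$ on opposite sides. By symmetry assume $|A|\le|A''|$, and let $A'$ be the complement of $A''$. We need $e(A,A'')\ge K(|A|-|A'|)$, so we may assume $|A'|<|A|$. If $|A'|\le|A|/2$, this follows from the degrees. Otherwise $|A|\le2n'/3$, and it follows from the degrees and $e(A,A')\le K|A'|$. K\H onig's theorem splits the subgraph into perfect matchings.
\end{proofclaim}

No rare pattern is completed, since its last cells would be unusable. No link with $g=0$ is joined, since after a hit at its earlier row, the corresponding cell of its later row is frozen or has weight $0$. For a link $e=\{a',a\}$ with $a'$ in the earlier step, let $I$ be the set of positions marked in row $a'$. At the step of $a$, define
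\[\xi_e=\#\{i\in I:(a,i)\text{ is marked}\},\qquad\pi_e=\sum_{i\in I}q'_{a,i}.\]
The stated bounds on $\xi_e$ and $\pi_e$ are immediate.

For (b), apply \eqref{eq:lin} at each step with $c_{a,i}=\sum_{a'}F(a',a)\one[(a',i)\text{ is marked}]$, summed over earlier rows. These coefficients sum in absolute value to at most $K^3nM$ in each piece and $K^3n\mu(F)$ in total. Controlling the linear polynomial with coefficients $|F(a',a)|$ on the cells $(a',i)$ gives $|c_{a,i}|\le T^CM$. This proves (b).

For (a), put $\Pi_e=\frac1n\sum_{i\in I}u_{a,i}\one[(a,i)\text{ is not frozen}]$ once $I$ is known. If $(a',i)$ is hit and $(a,i)$ is unfrozen, the new value of $u_{a,i}$ is at most
\[(1+h'_e)u_{a,i}+K^C\Big(\frac1T+\sum_{z\in Z\setminus\{a'\}}\alpha_{za}\Big).\]
Consider the links whose earlier row is in step $t$, and let $\mu_t$ be the mass of $F$ on them. We bound their contribution to $\sum F(e)\Pi_e$ just after that step. The second summand is bounded by a polynomial with $\bar f\le K^C\mu_t/T$ and $\|f\|\le K^CM$. To the first we apply \eqref{eq:lin}, with $\eta=K^CM$ and $W=K^C\mu_t$, and then \eqref{eq:pair}. The contribution is therefore at most
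\[\frac{(1+\delta)(1+K^C\sqrt\varepsilon)}n\sum F(e)(1+h'_e)\exp(3\kappa^+(e))+K^C\mu_t/T+T^CM.\]
Between the two steps of a link, $\Pi_e$ has no drift, and freezing only lowers it. So by Claim~\ref{cl:stat}, with $W=K^3\mu(F)$ and $\eta=K^CM$, each step adds at most $K^C\mu(F)/T^2+T^CM$ to the sum over these links. At the step of $a$ we have $\pi_e=(1+\delta)\Pi_e$, and (a) follows.
\end{proof}

Lemma~\ref{lem:poly} is a one-sided bound of the type of Kim and Vu~\cite{KV}. We prove it by the moment argument of~\cite{JOR}.

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
For the first statement, we may assume that $f$ has no constant term. Let $m=\lceil\log^2r\rceil$. Expand $f^m$ one monomial at a time, and sort each monomial by its intersection $A$ with the previous ones. This gives
\[\mathbb Ef^m\le\big(\bar f/2+(4pm+1)^{4p}\|f\|\big)^m.\]
By Markov's inequality, $f>\bar f+K\|f\|$ has probability at most $2^{-m}$.

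For the second statement, apply the first at each step to every $\partial_Af$, viewed as a polynomial in the cells of that step. Its current value grows by at most $K$ times the largest current value of a $\partial_{A'}f$ with $A'\supsetneq A$. By induction, after $t\le T^3$ steps it is at most $(1+tK)^{4p-|A|}\|f\|$ if $A\ne\emptyset$, and at most $\bar f+(1+tK)^{4p}\|f\|$ if $A=\emptyset$.
\end{proof}

\section{Partitions}\label{sec:part}

\begin{proof}[Proof of Lemma~\ref{lem:part}]
Choose the phases uniformly and independently.

\medskip\noindent{\em The case $p\ge3$.} We ban nothing, and partition the edges uniformly and independently. Then (P4) and (P5) are trivial, and (P3) is likely by the hypergeometric tail bound.

Fix the partition and phase of $S$, and a row $a=(S,v)$. There are $O(kr^{\ell-1})$ ways to choose the other edge, the vertices and the permutation of a pattern with $\ell$ links through $a$. Of these, $O(kr^{\ell-1}/B)$ have a further vertex in a given $V_j(S)$, and $O(kr^{\ell-1}/R)$ have two vertices in the same round of $S$. Each choice gives a pattern with probability $O(B^{-\ell})$. Hence the counts in (P1) and (P2) have expectations within the stated bounds. The other edges contribute independently, and each contributes at most an $r^{-1/10}$ fraction of the bound. Chernoff's bound shows that (P1) and (P2) are likely.

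\medskip\noindent{\em The case $p=2$.} The function $1-x(S,S')$ is a metric on $\cH$. By counting pairs of vertices, a ball of radius $0.2$ contains at most $2k$ edges. Call a closed ball of radius $y\le10^{-8}$ {\em dense} if it contains at least $ky^{3/4}$ edges. The clusters are the connected components of the family of dense balls.

\begin{claim}\label{cl:cluster}
Clusters have diameter at most $0.1$. For each edge $S$, the sum of $(1-x)^{-1/2}$ over its tight neighbours in other clusters is $O(k)$.
\end{claim}
\begin{proofclaim}
Suppose that a chain of dense balls leads from $S$ to distance more than $0.1$. To a ball of radius $y$ centred at distance $d$ from $S$, associate the interval $[d-y,d+y]$. These intervals cover $[0,0.1]$. Among those that meet $[0,0.1]$, some disjoint ones have total length at least $0.05$. Their balls are disjoint and lie within distance $0.2$ of $S$. They contain at least $k\sum y^{3/4}\ge100k\sum y>2k$ edges, a contradiction.

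For $0<y\le10^{-8}$, fewer than $ky^{3/4}$ edges of other clusters lie within distance $y$ of $S$. Summing over dyadic values of $y$ gives the second assertion.
\end{proofclaim}

Each cluster colours the vertices of its edges uniformly and independently with elements of $\mathbb F_T$. Let $c_S$ be the colouring used by the cluster of $S$. It is likely that $S$ is {\em balanced}, meaning that each colour occurs $r/T\pm r^{2/3}$ times in it. For each $v\in S$, it is also likely that
\begin{equation}\label{eq:col}
\#\{(S',u):u\neq v,\ \{u,v\}\subseteq S\cap S',\ c_{S'}(u)=c_{S'}(v)\}\le2kr/T.
\end{equation}
Indeed, given the colours of $v$, the vertices $u$ contribute independently, and each contributes at most $k$.

Each edge picks a uniform {\em slope} $\zeta_S\in\mathbb F_T\setminus\{0\}$ and a uniform $\iota_S\in\mathbb F_T$. Its colour in round $\rho$ is
\[\iota_S+\zeta_S\lfloor(\rho+\omega_S)/T\rfloor.\]
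Each colour lasts exactly $T$ rounds, except for two {\em end} colours, which last at most $T$. If $S$ is balanced, put in each $V_j(S)$ exactly $\lfloor(1-2/T)n\rfloor$ vertices of the colour of its round, drawn uniformly without replacement. This is possible, and it uses a fraction $1-\Theta(1/T)$ of each colour other than the end colours. These rows are {\em regular}. Distribute the remaining vertices uniformly over the remaining places, and call their rows {\em irregular}. If $S$ is not balanced, which we will exclude, partition it uniformly. We ban
\begin{itemize}
\item the tight loops that have an irregular row or whose two edges have the same slope;
\item the loops with $x\ge0.8$ that have two irregular rows.
\end{itemize}

By symmetry, the partition of each edge is uniform. Partitions in different clusters are independent, so (P3) is likely as before. From now on we condition on colourings for which the relevant edges are balanced and satisfy \eqref{eq:col}.

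Two edges of a cluster with the same slope have no free loops. If their slopes differ, let their meetings be the rounds in which they have the same colour. Extend the formula for the colours to $0\le\rho<T^2$. Two lines with different slopes meet once, so there is exactly one meeting in each residue class of $\rho$ modulo $T$. If $\rho<R$ is a meeting and $\tau=\min(\tau_\rho(S),\tau_\rho(S'))$, then $\rho,\dots,\rho+\tau-1$ are all meetings. So at most $T-\tau$ meetings precede $\rho$. A block of a meeting contains at most $(1+o(\delta))Tn/B$ free loops in expectation. By the hypergeometric tail bound, (P4) is likely.

Now fix all the choices of $S$, and a row $a=(S,v)$ of block $j$. Let $S'$ be another edge containing $v$, and condition on its phase. Given also $\zeta_{S'}$ and $\iota_{S'}$, the vertex $v$ is regular in $V_j(S')$ with probability $O(T/B)$ if it has the colour of that round, and $0$ otherwise. It is irregular in $V_j(S')$ with probability $O(1/B)$, and $O(1/(TB))$ unless it has an end colour. For two vertices these bounds multiply, up to a constant. The colour of $S'$ in a given round is uniform, and two given rounds have two prescribed distinct colours with probability $O(T^{-2})$. Averaging gives
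\begin{gather*}
\mathbb P[v\in V_j(S')]=O(1/B),\\
\mathbb P[v\in V_j(S'),\text{ and }(S',v)\text{ is irregular or }\zeta_{S'}=\zeta_S]=O(1/(TB)),\\
\mathbb P[u\in V_{j'}(S'),\ v\in V_{j''}(S')]=O\big((1+T\cdot\one[c_{S'}(u)=c_{S'}(v)])/B^2\big)\qquad(u\ne v).
\end{gather*}

The first estimate and Claim~\ref{cl:cluster} give (P2) in expectation. The third estimate and \eqref{eq:col} give $O(bn^2/T)$ expected patterns through $a$ for each phase. The third estimate alone gives $O(Tbn^2/B)$ with their other link in a given block, and hence $O(bn^2/T)$ with both links in one round. This is (P1) in expectation. The second estimate gives, for each phase, $O(bn/T^2)$ expected loops at $a$ with $x\ge0.8$ whose other row is irregular or has slope $\zeta_S$. The edges $S'$ contribute independently, and each contributes at most an $r^{-1/10}$ fraction of the bound, since $(1-x)^{-1/2}\le\sqrt r$. So all these bounds are likely, and we require them.

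The last of them implies (P5). A regular row has $O(bn/T^2)$ banned loops to each phase, and both ends of a free tight loop are regular. If $a$ is irregular, let its exceptional rows be the irregular rows that form with it a loop with $x\ge0.8$. For any other irregular $a'$, no row has tight loops to both $a$ and $a'$. A row with banned loops to both is then irregular, and there are $O(bn/T^2)$ such rows in each phase.
\end{proof}

\section{Obstructions}\label{sec:obs}

We now prove Theorem~\ref{main}(ii). The parameters of the previous sections are no longer in use. We need a form of the argument of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:kw}
Let $0<\lambda<1$ and $a_0>0$. Suppose that, in some graph, every vertex set $A$ with $|A|>a_0$ induces a subgraph of maximum degree at least $\lambda|A|$. Put $a_m=a_0(1-\lambda)^{-m}$. Then every vertex set $A$ contains at most $(|A|+a_m)^m(1-\lambda)^{\binom m2}/m!$ independent sets of size $m$.
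\end{lemma}
\begin{proof}
We use induction on $a=|A|$. The bound is trivial if $m=0$ or $a\le a_0$. Otherwise, take a vertex of maximum degree. It has at most $(1-\lambda)(a-1)$ non-neighbours in $A$. Counting separately the sets that avoid it and those that contain it gives at most
\[\big((a-1+a_m)^m+m(a-1+a_m)^{m-1}\big)\frac{(1-\lambda)^{\binom m2}}{m!}\le(a+a_m)^m\frac{(1-\lambda)^{\binom m2}}{m!}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Fix a large $r$, put $N=\binom rp$ and $d=2\log r!+4$, and let $n\to\infty$. Let $X$ be the set of oriented $r$-subsets of $[n]$. Each of them uses $N$ of the $N\binom np$ pairs $(U,P)$. Make two of them adjacent if they use a common pair.

Let $A\subseteq X$. By Cauchy--Schwarz, the number of common pairs, summed over $A\times A$, is at least $N|A|^2/\binom np$. Two elements with more than one common pair share more than $p$ vertices, and each element has only $O(|X|n^{-p-1})$ such partners. So Lemma~\ref{lem:kw} applies with $a_0=|X|/\sqrt n$ and $\lambda=(1-o(1))N/\binom np$. Put $m=\lceil d\binom np/N\rceil$. Then $m$ independent uniform elements of $X$ are distinct and pairwise non-adjacent with probability at most $e^{-(d/2-o(1))m}$.

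Choose $\lfloor(1+r^{-2})m\rfloor$ independent uniform $r$-subsets of $[n]$. The probability that some $m$ of them are distinct and have an orientation with all $d_P(U)\le1$ is at most
\[4^m\,r!^m\,e^{-(d/2-o(1))m}=(4e^{-2}+o(1))^m=o(1).\]
Delete every chosen set that is repeated, or that contains a $p$-set lying in more than $2r\log r$ chosen sets. For a given $p$-subset of a chosen set, the number of other chosen sets containing it is binomial. By Stirling's formula, its mean is at most $(1+r^{-2})d+o(1)\le2r\log r-r-1$. By Chernoff's bound, each set is deleted with probability at most $Ne^{-\Omega(r/\log r)}+o(1)\le r^{-3}$. By Markov's inequality, at least $m$ sets remain with probability at least $1/2$.

Some outcome therefore gives a hypergraph with $\Delta_p\le2r\log r<N$ in which every orientation has $d_P(U)\ge2$ for some $U$ and $P$. For this $U$ some other $d_{P'}(U)$ is $0$, so no orientation is $p$-equitable.
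\end{proof}

\end{document}
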